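\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\def\F{\mathbb F}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Der}{Der}

\title{On trapezoid-free sets and a barrier for matrix multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Pratt's conjecture on equilateral trapezoid-free sets for constructions of bounded algebraic complexity. We deduce that, in any finite abelian group, such constructions cannot give $\omega=2$ in the group-theoretic approach to matrix multiplication. This extends the barrier for groups of bounded exponent to a class which contains Behrend's spheres. We also show that the conjecture fails when the complexity is unrestricted.
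\end{abstract}

\maketitle

\section{Introduction}

Can abelian groups be used to prove that the exponent of matrix multiplication $\omega$ is equal to $2$? Following Cohn, Kleinberg, Szegedy and Umans \cite{cksu}, we call a family of triples $(S_i,T_i,U_i)$ of nonempty subsets of a finite abelian group $G$ an {\it STPP construction} if the equation
\begin{equation}\label{stpp}
(s-t)+(t'-u)+(u'-s')=0,
\end{equation}
with $s\in S_i$, $t\in T_i$, $t'\in T_j$, $u\in U_j$, $u'\in U_l$, $s'\in S_l$, forces $i=j=l$ and $s=s'$, $t=t'$, $u=u'$. Writing $v_i=|S_i||T_i||U_i|$, they showed that every STPP construction satisfies
\begin{equation}\label{omega}
\sum_i v_i^{\omega/3}\leq |G|.
\end{equation}
The best known upper bound on $\omega$, obtained recently by a different route, is $9/4$ \cite{openai}.

Blasiak, Church, Cohn, Grochow, Naslund, Sawin and Umans \cite{barrier} proved that \eqref{omega} cannot give $\omega=2$ in groups of bounded exponent, because induced matchings in such groups are small. Behrend's spheres \cite{behrend} show that this obstruction disappears when the exponent grows. Pratt \cite{pratt} proposed a replacement, conjecturing that subsets of $[n]^2$ without {\it skew corners} $(x,y)$, $(x,y+\delta)$, $(x+\delta,y')$, $\delta\neq0$, have size $O(n^{1+\varepsilon})$. Pohoata and Zakharov \cite{pz} refuted this using the Hermitian unital, but still expected a power saving over $n^2$. Beker \cite{beker} then found examples of size $n^{2-o(1)}$, once again using spheres. See \cite{jlo,milicevic} for upper bounds of the same shape. So both obstructions are defeated by sets cut out by a few quadratic equations, and it is natural to ask whether such sets could also give $\omega=2$. We show that they cannot.

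Our starting point is the weakest of Pratt's conjectures. Given subsets $A,B,C$ of an abelian group, a {\it solution} is a triple $(a,b,c)\in A\times B\times C$ with $a+b+c=0$. For $a\in A$ and $b\in B$, let
$$
W(a,b)=\{c\in C:\ -a-c\in B,\ -b-c\in A\}.
$$
The triple $(A,B,C)$ is {\it (equilateral) trapezoid-free} if $|W(a,b)|\leq1$ for all $a,b$, and the same holds after permuting $A,B,C$. Every STPP construction gives a trapezoid-free triple
\begin{equation}\label{sets}
\bigcup_i(S_i-T_i),\qquad \bigcup_i(T_i-U_i),\qquad \bigcup_i(U_i-S_i)
\end{equation}
with exactly $\sum_i v_i$ solutions. By Cauchy--Schwarz, a trapezoid-free triple in $G$ has at most $|G|^{3/2}$ solutions. Pratt \cite[Conjecture 4.1]{pratt} conjectured that for cyclic groups the truth is $O(|G|^{1+\varepsilon})$.

To say what we mean by an algebraic construction, write
$$
G=\Z_{M_1}\times\dots\times\Z_{M_d},\qquad 2\leq M_1\mid M_2\mid\dots\mid M_d,
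$$
and regard $G$ as a subgroup of the torus $\T^d=\R^d/\Z^d$ by dividing the $i$-th coordinate by $M_i$. We identify $\T^d$ with $[0,1)^d$. Let $D\geq2$ be an integer. A {\it cell} is a subset of $[0,1)^d$ defined by any finite number of equations $f=0$ and at most $Dd$ inequalities $g>0$ or $g\geq0$, where all the polynomials are real and have total degree at most $D$. A set has {\it complexity at most $D$} if it is a union of at most $D^d$ cells. Finally, a triple $(A,B,C)$ is {\it thin} if all the sets $W(a,b)$ are finite. Trapezoid-free triples are thin, and so are all triples of finite sets.

\begin{theorem}\label{count}
Let $(A,B,C)$ be a thin triple of subsets of $\T^d$, each of complexity at most $D$. Then the number of its solutions lying in $G^3$ is at most $D^{24d}|G|$.
\end{theorem}

For $G=\Z_M^d$ and $D=M^{o(1)}$ this is $|G|^{1+o(1)}$, the bound predicted by Pratt. The triple $(\{0\},\T^d,\T^d)$ has $|G|$ solutions in $G^3$, so the exponent of $|G|$ is optimal.

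Dimension counts for continuous versions of the group-theoretic approach appear in the work of Blasiak, Cohn, Grochow, Pratt and Umans \cite{lie} on Lie groups. In our setting, the direct count only shows that the set of solutions has dimension at most $3d/2$. The reason is that $A$, $B$ and $C$ may be tangent to each other along this set, which is exactly how the examples of Behrend and Beker work. The main idea is that tangency is of no use here: fixing a common normal vector confines all three sets to parallel affine subspaces, and lowers the ambient dimension by more than it lowers the dimension of the set of solutions. This is the mechanism behind the classical biduality theorem of projective geometry (see \cite{kleiman}). We give the details in Section 2.

We say that an STPP construction in $G$ has {\it complexity at most $D$} if the three sets \eqref{sets} are contained in the respective sets of a thin triple in $\T^d$ of complexity at most $D$. In Section 3, we prove the following barrier.

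\begin{theorem}\label{main}
Every STPP construction of complexity at most $D$, in any finite abelian group $G$, satisfies
$$
\sum_i v_i^{\tau/3}\leq|G|\qquad\text{for}\qquad \tau=2+\frac{1}{500\log D}.
$$
In particular, such a construction cannot be used in \eqref{omega} to prove that $\omega<\tau$.
\end{theorem}

A point is a cell, so the complexity of a construction is never larger than the exponent $M_d$ of the group. Theorem \ref{main} therefore contains the barrier of \cite{barrier}. However, it places no restriction on $G$. For example, if $\Sigma$ is the part of a sphere centered at the origin which lies in $(0,1/2)^d$, then $(\Sigma,\Sigma,-2\Sigma)$ is trapezoid-free and has complexity $2$. For a suitable radius it gives an induced matching of size $|G|^{1-o(1)}$ in $G=\Z_M^d$, as $M,d\to\infty$.

We have not been able to remove the dependence on $D$, so the question in the first paragraph remains open for unrestricted constructions. Note also that thinness is required on the whole torus, and not just on $G$. For cyclic $G$ the torus is a circle and Theorem \ref{main} says little; constructions in the integers which come from reading vectors in $\Z_M^d$ as strings of digits should be analyzed in the group they come from.

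For sets defined by equations over a prime field, as the Hermitian unital is, no assumption outside of the finite group is needed. We prove this in Section 4.

\begin{theorem}\label{finite}
Let $p$ be a prime and let $A,B,C\subset\F_p^d$ be Boolean combinations of at most $D$ polynomial equations of degree at most $D$. If $(A,B,C)$ is trapezoid-free, then it has $O_{d,D}(p^d)$ solutions.
\end{theorem}

Finally, in Section 5 we use skew corner-free sets to show that some assumption of this kind is necessary.

\begin{theorem}\label{constr}
There are STPP constructions in $\Z_n$ with $\sum_i v_i\geq n^{\log20/\log12-o(1)}$.
\end{theorem}

Since $\log20/\log12>6/5$, Pratt's conjecture is false as stated, and the factor $D^{24d}$ in Theorem \ref{count} cannot be replaced by $D^{d/5}$.

\section{Proof of Theorem 1.1}

We first bound the dimension of the set of solutions, and then count the points of $G^3$ on it.

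Let $K$ be either $\R$, in which case $K^n$ has the Euclidean topology, or a nonprincipal ultraproduct of prime fields $\F_p$ with $p\to\infty$, in which case $K^n$ has the Zariski topology. The second case is only needed in Section 4. In both cases $K$ has characteristic zero. All subfields $k\subset K$ below are countable. A subset of $K^n$ is {\it defined over $k$} if it is a finite Boolean combination of conditions $f=0$ and, when $K=\R$, conditions $f>0$, where the polynomials $f$ have coefficients in $k$.

For $x\in K^n$, let $\td(x/k)$ be the transcendence degree of $k(x)$ over $k$, and let $V(x/k)$ be the variety cut out by all polynomials over $k$ which vanish at $x$. Let $\Der_k(K)$ be the space of derivations $K\to K$ which vanish on $k$, and put
$$
T(x/k)=\{\partial x:\ \partial\in\Der_k(K)\}\subset K^n.
$$
We will use three standard facts.

\begin{itemize}
\item[(a)] The variety $V(x/k)$ has dimension $\td(x/k)$ and is smooth at $x$. Its tangent space there is $T(x/k)$, which is thus given by linear equations with coefficients in $k(x)$. In particular, an element of $K$ killed by all of $\Der_k(K)$ is algebraic over $k$.

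\item[(b)] If $x$ lies in a set defined over $k$, then so do all $K$-points of $V(x/k)$ in some neighborhood of $x$.

\item[(c)] If a variety $V$ over $k$ is smooth of dimension $m$ at a $K$-point $x$, then every neighborhood of $x$ contains a $K$-point $y$ of $V$ with $\td(y/k)\geq m$.
\end{itemize}

Fact (a) is the usual description of derivations in characteristic zero \cite[Chapter VIII, \S5]{lang}. Fact (b) holds because a polynomial over $k$ either vanishes on $V(x/k)$ or is nonzero at $x$. For $K=\R$, fact (c) follows from the implicit function theorem: near $x$, some $m$ coordinates can be prescribed freely, and we choose them algebraically independent over $k$. For an ultraproduct, the unique geometric component of $V$ through $x$ is defined over $K$, so its $K$-points are Zariski dense by the Lang--Weil estimate \cite{lw}. Since $K$ is $\aleph_1$-saturated, some $K$-point avoids any given countable family of proper subvarieties of this component, and (c) follows.

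\begin{lemma}\label{dim}
Let $(A,B,C)$ be a thin triple of subsets of $K^d$ defined over $k$. Then every solution $e=(a,b,c)$ satisfies $\td(e/k)\leq d$.
\end{lemma}

\begin{proof}
We use induction on $d$, for all $k$ at once. The case $d=0$ is trivial. Write $T_a,T_b,T_c$ for the spaces $T(a/k)$, $T(b/k)$, $T(c/k)$, and $\alpha,\beta,\gamma$ for their dimensions.

\smallskip
{\it Case 1: $T_a+T_b+T_c\neq K^d$.} Choose $\xi\in K^d$ orthogonal to all three spaces, scaled so that one of its coordinates equals $1$. Let $k'=k(\xi)$ and $r=\td(\xi/k)$. Every vector in $T(\xi/k)$ vanishes in the chosen coordinate, so
$$
L=\big(K\xi+T(\xi/k)\big)^\perp
$$
has dimension $d-r-1$. By (a), it has a basis with entries in $k'$.

Let $\partial,\delta\in\Der_k(K)$. Their commutator also belongs to $\Der_k(K)$, so
$$
\xi\cdot\delta a=\xi\cdot\partial a=\xi\cdot(\partial\delta a-\delta\partial a)=0.
$$
Applying $\partial$ to the first expression and $\delta$ to the second, and subtracting, we obtain
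\begin{equation}\label{sym}
\partial\xi\cdot\delta a=\delta\xi\cdot\partial a.
\end{equation}
If $\partial\in\Der_{k'}(K)$, then the left-hand side of \eqref{sym} is zero for every $\delta$. Hence $\partial a\in L$, and in the same way $\partial b,\partial c\in L$.

After a linear change of coordinates over $k'$, we may assume that $L=K^{d-r-1}\times\{0\}$. Let $a'',b'',c''$ consist of the last $r+1$ coordinates of $a,b,c$. These are killed by $\Der_{k'}(K)$, so the field $k''=k'(a'',b'',c'')$ is algebraic over $k'$. Since $a''+b''+c''=0$, the slices
$$
\{x:(x,a'')\in A\},\qquad\{x:(x,b'')\in B\},\qquad\{x:(x,c'')\in C\}
$$
form a thin triple in $K^{d-r-1}$, defined over $k''$. By induction, $\td(e/k')=\td(e/k'')\leq d-r-1$. Therefore $\td(e/k)\leq r+\td(e/k')\leq d-1$.

\smallskip
{\it Case 2: $T_a+T_b+T_c=K^d$.} In this case the addition map has surjective differential at $e$, so the variety
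$$
Z=\{(x,y,z)\in V(a/k)\times V(b/k)\times V(c/k):\ x+y+z=0\}
$$
is smooth at $e$, of dimension $m=\alpha+\beta+\gamma-d$. Its tangent space at $e$ contains $T(e/k)$. This shows both that $\td(e/k)\leq m$ and that the tangent space projects onto $T_c$. Suppose for contradiction that $m>d$.

By the surjectivity just noted, the variety of pairs of points of $Z$ with the same third entry is smooth at $(e,e)$, of dimension
$$
2m-\gamma=\alpha+\beta+(m-d)>\alpha+\beta.
$$
By (b) and (c), there are thus two solutions $(a_1,b_1,c^*)$ and $(a_2,b_2,c^*)$ in $Z$ whose coordinates together have transcendence degree greater than $\alpha+\beta$ over $k$. These coordinates generate the field $k(a_1,b_2,c^*)$, while $k'=k(a_1,b_2)$ has transcendence degree at most $\alpha+\beta$ over $k$. So $\td(c^*/k')\geq1$.

Now the set $W=W(a_1,b_2)$ is defined over $k'$ and contains $c^*$. It is finite, because the triple is thin. Let $k''$ be generated by $k'$ and the coordinates of all the points of $W$. Applying (c) over $k''$ to $V(c^*/k')$, and using (b), we find a point $y\in W$ with $\td(y/k'')\geq1$. This is absurd, so $\td(e/k)\leq m\leq d$.
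\end{proof}

We now return to the torus, and let $k\subset\R$ be the field generated by the coefficients in the definitions of $A,B,C$. Fix one cell from each set, say $A',B',C'$, as well as a vector $j\in\{0,1,2\}^d$, and put
$$
E=\{(a,b)\in\R^{2d}:\ a\in A',\ b\in B',\ j-a-b\in C'\}.
$$
There are at most $3^dD^{3d}$ such sets, and every solution is recorded in one of them. Our task is to bound $|E\cap\Gamma|$, where $\Gamma=G\times G\subset[0,1)^{2d}$.

Including the constraints which define $[0,1)^d$, the set $E$ is given by equations and at most $3Dd+6d\leq6Dd$ inequalities, all of degree at most $D$. We replace each strict inequality $g>0$ by $g\geq\eta$, where $\eta>0$ is so small that no point of $\Gamma$ is lost. This shrinks $E$ and makes it compact.

Say that the coordinates $a_i$ and $b_i$ have {\it level} $i$. The triple $(A,B,C-j)$ is thin in $\R^d$, and so are its slices. Applying Lemma \ref{dim} to the slice obtained by fixing the first $i$ coordinates, we see that for $0\leq i\leq d$,
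\begin{equation}\label{slice}
\td(x/k)\leq d-i\quad\text{for all }x\in E\text{ whose coordinates of level}\leq i\text{ are rational.}
\end{equation}

We count points using a version of Vitushkin's covering argument (see \cite{yc}), with boxes adapted to the sizes of the $M_i$. For each of the $2d$ coordinates $u$ we will choose a number $0<\varepsilon_u<1/(2M_d)$, keeping these numbers algebraically independent over $k$. The boxes
$$
Q_z=z+\prod_u[-\varepsilon_u,\varepsilon_u],\qquad z\in\Gamma,
$$
are then disjoint. Each face of $Q_z$, including $Q_z$ itself, spans a flat of the form
\begin{equation}\label{flat}
\{x:\ x_u=z_u\pm\varepsilon_u\text{ for all }u\in I\}
\end{equation}
for some set of coordinates $I$ and some choice of signs. Call $I$ {\it light} if, for every $0\leq i\leq d$, it contains at most $d-i$ coordinates of level greater than $i$.

We claim that the $\varepsilon_u$ can be chosen so that $E$ only meets faces for which $I$ is light. We choose them level by level, starting from level $d$. Suppose that all levels greater than $i$ have been dealt with. Take $z\in\Gamma$ and a flat \eqref{flat} for which $I$ consists of more than $d-i$ coordinates of level greater than $i$. Every point of this flat has transcendence degree greater than $d-i$ over $k$. So by \eqref{slice}, no point of $E$ on the flat agrees with $z$ in all the coordinates of level at most $i$. (When $i=0$, this means that $E$ misses the flat.) As $E$ is compact, the flat misses $E\cap Q_z$ provided that the remaining $\varepsilon_u$ are small enough. There are finitely many such requirements, and the claim follows.

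For each $z\in E\cap\Gamma$, let $F$ be a minimal face of $Q_z$ which meets $E$, and let $H$ be the flat it spans. By minimality, $E\cap F$ lies in the relative interior of $F$. It is therefore both open and closed in $E\cap H$, and so contains a connected component of $E\cap H$. Since the boxes are disjoint, different points $z$ give different components.

If $I$ is light, then the $t$-th largest level in $I$ is at most $d-t+1$. The number of flats \eqref{flat} with this set $I$ is thus at most $2^{|I|}M_1\cdots M_d=2^{|I|}|G|$. Summing over $I$, at most $3^{2d}|G|$ flats can occur.

It remains to bound the number of components on one flat. Basu, Pollack and Roy \cite{bpr} proved that if a variety in $\R^n$ is divided according to the signs of $s$ polynomials, and all the polynomials involved have degree at most $D$, then the parts have in total at most
$$
\sum_{i=0}^n\binom si4^iD(2D-1)^{n-1}
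$$
connected components. For $n=2d$ and $s\leq3Dn$ we have $\sum_{i\leq n}\binom si\leq(3eD)^n$, so this is at most $(66D^2)^{2d}$. Altogether, the number of solutions in $G^3$ is at most
$$
3^dD^{3d}\cdot3^{2d}|G|\cdot(66D^2)^{2d}\leq(2^{17}D^7)^d|G|\leq D^{24d}|G|.
$$

\section{Proof of Theorem 1.2}

The plan is to interpolate between Theorem \ref{count} and the saving provided by the polynomial method of Croot, Lev and Pach \cite{clp} and Ellenberg and Gijswijt \cite{eg}. That saving is only exponential in $d$, which is negligible next to $|G|$ when the $M_i$ are large. It suffices because the loss in Theorem \ref{count} is also only exponential in $d$. The arguments in the next two lemmas are those of \cite{barrier}. We include them because we need a bound which is uniform in $M_1,\dots,M_d$.

An {\it induced matching} in $G$ is a list of triples $(a_m,b_m,c_m)$ such that $a_m+b_{m'}+c_{m''}=0$ if and only if $m=m'=m''$.

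\begin{lemma}\label{matching}
Suppose that $G$ is a product of $d$ cyclic groups whose orders are all divisible by the same prime $p$. Then every induced matching in $G$ has size at most $3e^{-d/18}|G|$.
\end{lemma}

\begin{proof}
Write $G=P\times G'$, where $P=\Z_{q_1}\times\dots\times\Z_{q_d}$ and each $q_t\geq2$ is a power of $p$. If $q$ is a power of $p$ and $i<q$, then by Lucas' theorem $x\mapsto\binom xi$ is a well-defined function $\Z_q\to\F_p$, and the indicator of $x+y+z=0$ in $\Z_q$ is
$$
\binom{x+y+z-1}{q-1}=\sum_{i+j+l=q-1}\binom xi\binom yj\binom{z-1}l.
$$
Multiply these identities for $q=q_1,\dots,q_d$, and give the index vector $(i_1,\dots,i_d)$ the weight $\sum_ti_t/(q_t-1)$. In each term of the product the three weights add up to $d$, so one of them is at most $d/3$. By Hoeffding's inequality, at most $e^{-d/18}|P|$ index vectors have such a small weight.

Hence the indicator of $x+y+z=0$ in $P$ is a sum of at most $3e^{-d/18}|P|$ slices, that is, products of a function of one variable and a function of the other two. Multiplying by the corresponding indicator in $G'$ turns each slice into a sum of $|G'|$ slices. On an induced matching the indicator is a diagonal tensor with nonzero diagonal entries, and the size of such a tensor is at most the number of slices \cite{tao}.
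\end{proof}

\begin{lemma}\label{twothirds}
Every STPP construction in such a group $G$ satisfies $\sum_iv_i^{2/3}\leq e^{-d/18}|G|$.
\end{lemma}

\begin{proof}
Let $N$ be large. By the multinomial theorem, there are nonnegative integers $N_i$ with sum $N$ such that
$$
Rs^{2/3}\geq N^{-O(1)}\Big(\sum_iv_i^{2/3}\Big)^N,\qquad\text{where }R=\frac{N!}{\prod_iN_i!},\quad s=\prod_iv_i^{N_i}.
$$
Here the implied constants may depend on the construction. Products and cyclic permutations of STPP constructions are again STPP constructions. Taking the product of $N$ copies of each of the three cyclic permutations, we find a construction in $G^{3N}$ with $R^3$ triples, in which every set has size $s$.

Label each of these sets by $[s]$. As in the Ruzsa--Szemer\'edi construction \cite{rs}, consider the labels $(x,x+r,x+2r)$, where $x\leq s/3$ and $r$ runs over a subset of $[1,s/3]$ without three-term progressions. By \eqref{stpp}, the corresponding solutions, taken over all $R^3$ triples, form an induced matching. (If $s<3$, we just take one solution from each triple.) By Behrend's theorem \cite{behrend} and the bound $\log s=O(N)$, we can make this matching have size $R^3s^2e^{-O(\sqrt N)}$. Lemma \ref{matching} now gives
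$$
\Big(\sum_iv_i^{2/3}\Big)^{3N}\leq e^{O(\sqrt N)}\big(e^{-d/18}|G|\big)^{3N},
$$
and we let $N\to\infty$.
\end{proof}

Since $M_1$ divides all the $M_i$, Lemma \ref{twothirds} applies to our group. On the other hand, the $\sum_iv_i$ solutions of \eqref{sets} are also solutions of a thin triple of complexity at most $D$, so $\sum_iv_i\leq D^{24d}|G|$ by Theorem \ref{count}. Let $\theta=1/(500\log D)$, and note that $\theta<0.003$. By H\"older's inequality,
$$
\sum_iv_i^{(2+\theta)/3}\leq\Big(\sum_iv_i^{2/3}\Big)^{1-\theta}\Big(\sum_iv_i\Big)^\theta\leq|G|\exp\Big(\frac{24d}{500}-\frac{(1-\theta)d}{18}\Big)\leq|G|.
$$
Thus every value of $\omega$ up to $2+\theta$ is consistent with \eqref{omega}, as required.

\section{Proof of Theorem 1.3}

Suppose that the theorem fails for some $d$ and $D$. Then there is a sequence of primes $p$ and of triples $(A_p,B_p,C_p)$ as in the statement, for which the number of solutions divided by $p^d$ tends to infinity. There are never more than $p^{2d}$ solutions, so $p\to\infty$.

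Let $K$ be a nonprincipal ultraproduct of these fields, and let $A,B,C\subset K^d$ be the ultraproducts of the sets. The number and the degrees of the equations are bounded, so $A,B,C$ are defined over a countable field $k\subset K$. By \L o\'s's theorem, the triple $(A,B,C)$ is trapezoid-free.

Fix a set $I$ of $d+1$ of the $2d$ coordinates of $(a,b)$. By Lemma \ref{dim}, each solution is a zero of some nonzero polynomial over $k$ in these coordinates. There are countably many such polynomials, so by $\aleph_1$-saturation finitely many of them cover all the solutions. Let $f_I$ be their product.

By \L o\'s's theorem again, for almost all members of the sequence (in the sense of the ultrafilter) there are nonzero polynomials $f_{I,p}$ over $\F_p$, one for each $I$ and of bounded degree, which involve only the coordinates in $I$ and vanish on all the solutions. On their common zero set no $d+1$ coordinates are algebraically independent, so it has dimension at most $d$. By B\'ezout's inequality it has bounded degree, and hence $O(p^d)$ points over $\F_p$. This contradicts the choice of the sequence.

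\section{Proof of Theorem 1.4}

We start from the pairs of sets with complementary supports used in \cite[Section 4]{cksu}. The sums of these pairs all lie in one common set, and we separate them by means of a skew corner-free set. This step is a combinatorial analogue of the separation lemma of \cite{openai}, which Li \cite{li} calls untwisting and applies to the corresponding tensor of Strassen.

Let $m$ be even, and let $\sigma$ be the most common digit sum among the strings in $\{1,\dots,5\}^{m/2}$. For each $I\subset[m]$ of size $m/2$, let $X_I$ be the set of integers in $[0,6^m)$ whose base $6$ digits add up to $\sigma$ and are nonzero exactly in the positions $I$. Then $|X_I|\geq5^{m/2}/(2m+1)$.

By Beker's theorem \cite{beker}, there is a skew corner-free subset of $[N]^2$ of size $N^{2-o(1)}$. It has $N^{1-o(1)}$ columns which contain $N^{1-o(1)}$ points each. So for some $N=2^{m+o(m)}$ we can assign to the sets $I$ distinct columns $\{z_I\}\times Y_I$ with $|Y_I|=2^{m-o(m)}$. In $\Z^2$, define
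$$
S_I=X_I\times\{0\},\qquad T_I=\{0\}\times(-Y_I),\qquad U_I=(-X_{I^c})\times\{-z_I\}.
$$
For indices $I,J,L$, equation \eqref{stpp} becomes the system
$$
x+w=x'+w',\qquad z_L=z_J+(y-y'),
$$
where $x\in X_I$, $w\in X_{J^c}$, $x'\in X_L$, $w'\in X_{L^c}$, $y\in Y_I$ and $y'\in Y_J$.

The number $x'+w'$ has $m$ nonzero digits, with sum $2\sigma$. Each carry lowers the digit sum, so there are no carries in the addition $x+w$. It follows that $I\cup J^c=[m]$, that is, $I=J$. Now $(z_I,y')$, $(z_I,y)$ and any point in the column above $z_L$ form a skew corner unless $y=y'$. Hence $y=y'$ and $L=I$. Comparing digits then gives $x=x'$ and $w=w'$. So \eqref{stpp} has only trivial solutions.

The two coordinates of the left-hand side of \eqref{stpp} are smaller in absolute value than $2\cdot6^m$ and $2N$, respectively. Therefore the map $(\alpha,\beta)\mapsto\alpha+2\cdot6^m\beta$ takes our sets to an STPP construction in $\Z_n$, for every $n\geq4\cdot6^mN$. Given a large $n$, we choose the largest admissible $m$, so that $n=12^{m+o(m)}$. Since
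$$
\sum_I|S_I||T_I||U_I|=\binom m{m/2}\cdot5^{m-o(m)}\cdot2^{m-o(m)}=20^{m-o(m)},
$$
the theorem follows.

\end{document}
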